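\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{fullpage}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\poly}{poly}
\newcommand{\eps}{\varepsilon}
\newcommand{\RBE}{\textup{\textbf{Random-Bipartiteness-Exploration}}}

\title{\textbf{Planar Graphs: Bipartiteness Testing from Euler's Formula}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Czumaj, Monemizadeh, Onak, and Sohler that constantly many random walks of constant length test \emph{bipartiteness} in planar graphs of \emph{arbitrary degree}.

We split the graph into connected parts, cutting few edges, so that a short walk from any vertex reaches a fixed root of its part with constant probability. The parity of the arrival time colors the vertices, and monochromatic edges yield odd closed walks through the roots. Apart from the reversibility of the walk, we use only that minors of planar graphs are sparse. No cycle packing, separator theorem, or decomposition theorem is needed.

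The proof applies to every class with an excluded minor. It also lowers the query bound of the original analysis from $2^{2^{\poly(1/\eps)}}$ to $2^{\poly(1/\eps)}$.
\end{abstract}


\section{Introduction}

In \emph{property testing}, an algorithm looks at a small part of its input and has to tell inputs with a given property from inputs that need many changes to acquire it. For graphs, the cost of this task depends on how dense the graph is and how it is accessed. Dense graphs \cite{GGR98} and bounded-degree graphs \cite{GR02} were studied first. In planar graphs of bounded degree, every hereditary property can be tested with a constant number of queries \cite{CSS09}, since deleting few edges breaks such a graph into pieces of constant size. Without a degree bound there may be no such pieces.

\paragraph{Bipartiteness.}
For general bounded-degree graphs on $n$ vertices, Goldreich and Ron showed that testing bipartiteness takes $\widetilde\Theta(\sqrt n)$ queries, with the upper bound attained by random walks \cite{GR99,GR02}; see \cite{FR26} for a recent analysis. Czumaj, Monemizadeh, Onak, and Sohler \cite{CMOS19} proved that in planar graphs, whatever the degrees, a constant number of walks of constant length is enough. Their proof obtains linearly many edge-disjoint short odd cycles from the Klein--Plotkin--Rao decomposition \cite{KPR93}. It then repeatedly thins out this family and contracts edges of the surviving cycles, comparing walks in the successive multigraphs, until all cycles are loops.

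Later work treats other properties. On minor-free graphs, Czumaj and Sohler \cite{CS19} showed that excluding a fixed subgraph is testable, and Esperet and Norin \cite{EN22} deduced the same for all monotone properties. Humeau et al.\ \cite{HKMPV25} simplified the proof of \cite{CS19} and extended it to classes of bounded expansion; see also \cite{AGLLR25,MR26}. The simplest alternative to \cite{CMOS19} that we know of combines their result with the packing of short odd cycles. That route also needs low-treedepth colorings, a pruning step that preserves degrees, and an analysis of graphs of bounded treedepth. Its tester is a randomized breadth-first search.

\paragraph{Our contribution.}
We prove the theorem of \cite{CMOS19}, for the same algorithm, from two short lemmas. Lemma~\ref{lemma:roots} says that many edges between two parts of a partition let a walk travel from the root of one to the root of the other. Lemma~\ref{lemma:merge} uses this to merge parts. Applied to a single part, Lemma~\ref{lemma:roots} also produces the odd cycle. Every probability refers to the walk on the input graph, and parity enters only in the last step.

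Several ingredients come from earlier work. Merging parts along stars of heaviest edges is the clustering method of Czygrinow, Ha\'n\'ckowiak, and Wawrzyniak \cite{CHW08}. We use the coin-tossing form developed for partition oracles \cite{HKNO09,Onak10}, and our count of the contracted edges follows the one given by Levi and Ron \cite{LR15}. Levi, Medina, and Ron \cite{LMR18} used such partitions to test bipartiteness in a distributed model. Coloring by the parity of walks goes back to \cite{GR99}. Classes of vertices with a head that a short walk reaches already appear in \cite{CMOS19}, for the subgraph formed by the surviving cycles. For bounded degree, partitions that random walks can discover were built in \cite{KSS19}. What we add is the observation that star merging keeps the roots reachable in the \emph{whole} graph, for arbitrary degrees, as long as each merge is supported by enough edges compared to the degree of a root.

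\subsection{Two shortcuts that fail}

One might try to work with any partition into parts of small diameter. But take $m$ stars with $m$ leaves each, and join their centers to one new vertex. This tree has diameter $4$, yet a walk of constant length from a leaf stays in its own star with probability $1-O(1/m)$. No vertex can serve as a root for the whole tree. This is why we refuse some merges.

One might also try to lead the walk from one root to another along a fixed path. In $K_{2,m}$, a walk from one of the two vertices of degree $m$ follows a given two-edge path to the other with probability only $1/(2m)$. The $m$ paths together have probability $1/2$. This is why Lemma~\ref{lemma:roots} sums over edges.


\section{Preliminaries}

Graphs are finite and simple. The input is $G=(V,E)$, with $n=|V|$, and $d(v)$ is the degree of $v$ in $G$.

\paragraph{Bipartiteness.}
As in \cite{CMOS19}, we call $G$ \emph{$\eps$-far from bipartite} if no deletion of at most $\eps n$ edges makes it bipartite. Decreasing $\eps$ weakens this condition, so we assume $0<\eps\le 1$.

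\paragraph{Access model and random walks.}
The algorithm can sample a uniform vertex and can query a uniform neighbor of a given vertex. Let $P^i(u,v)$ be the probability that the simple random walk on $G$ started at $u$ is at $v$ after exactly $i$ steps. (A walk started at an isolated vertex stays there.) The walk is \emph{reversible}:
\begin{equation}
\label{eq:reverse}
    d(u)\,P^i(u,v) = d(v)\,P^i(v,u).
\end{equation}
This is trivial for $i=0$. For $i\ge1$, both sides equal the sum of $\prod_{0<j<i} 1/d(x_j)$ over all walks $u=x_0,x_1,\dots,x_i=v$ along edges of $G$.

A walk \emph{finds an odd cycle} if the edges it traverses contain one. Every closed walk of odd length contains an odd cycle, so it is enough to visit a non-isolated vertex at two times whose difference is odd.

\paragraph{Planar graphs.}
Minors of planar graphs are planar, so Euler's formula gives the only property of planarity that we use.

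\begin{fact}
\label{fact:sparse}
If $G$ is planar, then every minor of $G$ with $m$ vertices has at most $3m$ edges. In particular, every nonempty minor has a vertex of degree at most $6$.
\end{fact}


\section{Algorithm Random-Bipartiteness-Exploration}

We analyze the algorithm of \cite{CMOS19} without change.

\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
\RBE$(G,\eps)$:
\begin{itemize}
\item Run $f(\eps)$ independent random walks, each for $g(\eps)$ steps from a uniformly chosen vertex.
\item \textbf{Reject} if one of them finds an odd cycle, and \textbf{accept} otherwise.
\end{itemize}
\end{minipage}}
\medskip

\begin{theorem}
\label{thm:main}
There are functions $f(\eps)=2^{\poly(1/\eps)}$ and $g(\eps)=\poly(1/\eps)$ for which the algorithm \RBE{} accepts every bipartite graph, and rejects with probability at least $0.99$ every planar graph that is $\eps$-far from bipartite.
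\end{theorem}

A bipartite graph has no odd cycle and is always accepted. For the second claim, we bound from below the probability that one walk finds an odd cycle.

\subsection{Outline of the analysis}

We maintain a partition of $V$ in which every vertex $v$ reaches the root of its part with constant probability at some specified time $\ell(v)$. Initially all parts are single vertices. Each round of merging removes a constant fraction of the edges between parts, so after $O(\log(2/\eps))$ rounds at most $\eps n/2$ remain. We then color $v$ by the parity of $\ell(v)$. If $G$ is $\eps$-far from bipartite, many edges inside the parts are monochromatic. Walking from a root to such an edge, across it, and back to the root takes an odd number of steps. The partition is used only in the analysis.


\section{Analysis of one walk when $G$ is $\eps$-far from bipartite}
\label{sec:analysis}

This section proves Theorem~\ref{thm:main}, apart from the merging step, which is proved in Section~\ref{sec:merge}. In both sections $G$ is planar.

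\subsection{Partitions with reachable roots}

\begin{definition}
Let $t\ge1$ be an integer and let $0<p\le1$. A \emph{$(t,p)$-partition} of $G$ is a partition of $V$ into parts that induce connected subgraphs, together with a \emph{root} $r_A\in A$ for each part $A$ and an integer $0\le \ell(v)<t$ for each vertex $v$, such that
\[
    P^{\ell(v)}(v,r_A)\ge p \qquad\text{for every part $A$ and every $v\in A$.}
\]
Its \emph{cut} is the number of edges that join different parts.
\end{definition}

The walk in this definition runs in $G$ and may leave $A$. Since the roots are distinct vertices,
\begin{equation}
\label{eq:rootdegrees}
    \sum_A d(r_A)\le 2|E|\le 6n.
\end{equation}

\begin{lemma}[From root to root]
\label{lemma:roots}
Let $A$ and $B$ be parts of a $(t,p)$-partition, possibly equal. Let $F$ be a nonempty set of edges, each written as a pair $(u,v)$ with $u\in A$ and $v\in B$. Then for some $(u,v)\in F$, the number $k=\ell(u)+1+\ell(v)<2t$ satisfies
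\[
    P^k(r_A,r_B)\ \ge\ \frac{p^2}{t^2}\cdot\frac{|F|}{d(r_A)}.
\]
\end{lemma}

\begin{proof}
We have $d(r_A)>0$, because $A$ is connected and contains an endpoint of an edge. By pigeonhole, the pair $(\ell(u),\ell(v))$ takes the same value $(i,j)$ on a set $F'\subseteq F$ of at least $|F|/t^2$ edges. For $(u,v)\in F'$, consider the event that a walk from $r_A$ is at $u$ at time $i$, at $v$ at time $i+1$, and at $r_B$ at time $k=i+1+j$. By \eqref{eq:reverse}, its probability is
\[
    P^i(r_A,u)\cdot\frac{1}{d(u)}\cdot P^j(v,r_B)
    \ =\ \frac{P^i(u,r_A)\,P^j(v,r_B)}{d(r_A)}
    \ \ge\ \frac{p^2}{d(r_A)}.
\]
These events are disjoint, and summing over $F'$ proves the lemma.
\end{proof}

\subsection{The merging step}

\begin{lemma}[One round of merging]
\label{lemma:merge}
Let $0<\delta<1$. If $G$ has a $(t,p)$-partition with cut $c$, then it has a $\bigl(3t,\frac{\delta p^3}{72t^2}\bigr)$-partition with cut at most $\max\{\delta n,\frac{47}{48}c\}$.
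\end{lemma}

The partition into single vertices, with $\ell\equiv0$, is a $(1,1)$-partition with cut at most $3n$. Apply Lemma~\ref{lemma:merge} to it $s=\lceil 48\ln(6/\eps)\rceil$ times, with $\delta=\eps/2$. Since $3n\,(47/48)^s\le \eps n/2$, we obtain a $(t,p)$-partition with cut at most $\eps n/2$, where $t$ and $p$ depend only on $\eps$. Explicitly,
\begin{equation}
\label{eq:parameters}
    t=3^s=\poly(1/\eps)
    \qquad\text{and}\qquad
    p=t\,(\eps/432)^{(t-1)/2}.
\end{equation}
The formula for $p$ holds at $(t,p)=(1,1)$ and is preserved by the map $(t,p)\mapsto\bigl(3t,\frac{\eps p^3}{144t^2}\bigr)$.

\subsection{Proof of Theorem~\ref{thm:main}}

Let $G$ be $\eps$-far from bipartite, and take the partition just constructed. Color each vertex $v$ by the parity of $\ell(v)$. For a part $A$, let $F_A$ be the set of monochromatic edges with both ends in $A$, oriented arbitrarily. Deleting all the sets $F_A$ and the at most $\eps n/2$ edges between parts leaves a bipartite graph. Hence
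\[
    \sum_A|F_A|>\eps n/2.
\]
From now on we consider only parts with $F_A\ne\emptyset$.

Apply Lemma~\ref{lemma:roots} with $B=A$ and $F=F_A$. The resulting number $k_A<2t$ is \emph{odd}, since $\ell(u)$ and $\ell(v)$ have the same parity for all $(u,v)\in F_A$. A walk from $x\in A$ therefore finds an odd cycle if it is at $r_A$ at time $\ell(x)$ and again at time $\ell(x)+k_A<3t$. Also, $|A|\ge|F_A|/3$ by Fact~\ref{fact:sparse}. So a walk of length $3t$ from a uniform vertex finds an odd cycle with probability at least
\[
    \sum_A\frac{|A|}{n}\cdot p\cdot\frac{p^2\,|F_A|}{t^2\,d(r_A)}
    \ \ge\ \frac{p^3}{3t^2n}\sum_A\frac{|F_A|^2}{d(r_A)}
    \ \ge\ \frac{p^3}{3t^2n}\cdot\frac{\bigl(\sum_A|F_A|\bigr)^2}{\sum_A d(r_A)}
    \ \ge\ \frac{\eps^2p^3}{72t^2}\ =:\ q.
\]
The second inequality is Cauchy--Schwarz, and the third uses \eqref{eq:rootdegrees}. With $g(\eps)=3t$ and $f(\eps)=\lceil5/q\rceil$, the algorithm accepts with probability at most $(1-q)^{f(\eps)}\le e^{-5}<0.01$. The bounds on $f$ and $g$ follow from \eqref{eq:parameters}.\qed


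\section{Proof of Lemma~\ref{lemma:merge}}
\label{sec:merge}

A $(t,p)$-partition remains valid when $t$ increases and $p$ decreases. We may therefore assume that $c>\delta n$.

\paragraph{Choosing the candidates.}
For a part $A$, let $w(A)$ be the largest number of edges between $A$ and any one other part. Contracting every part to a vertex gives a minor of $G$. By Fact~\ref{fact:sparse}, we can delete the parts one at a time so that each is adjacent to at most $6$ remaining parts when it is deleted. The deletion of $A$ removes at most $6w(A)$ of the $c$ edges between parts, so $\sum_A w(A)\ge c/6$.

Call $A$ \emph{heavy} if $w(A)>\frac{\delta}{72}\,d(r_A)$. By \eqref{eq:rootdegrees}, the other parts contribute at most $\delta n/12<c/12$ to the sum. Thus
\[
    \sum_{A\text{ heavy}}w(A)\ \ge\ c/12.
\]
For each heavy part $A$, fix a part $A^*\neq A$ that is joined to it by $w(A)>0$ edges.

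\paragraph{Merging.}
Toss a fair coin for every part, independently. A heavy part $A$ \emph{moves} if its coin shows heads and the coin of $A^*$ shows tails. This has probability $1/4$, and it implies that $A^*$ does not move. Fix an outcome in which the sum of $w(A)$ over the moving parts is at least its expectation, and hence at least $c/48$.

Merge every moving part $A$ into $A^*$, keeping $r_{A^*}$ as the root. The new parts are connected. For each moving $A$, the $w(A)$ edges between $A$ and $A^*$ leave the cut. No edge is counted twice, since exactly one of its ends lies in a part showing heads. The new cut is therefore at most $\frac{47}{48}c$.

\paragraph{Reaching the new roots.}
Vertices of parts that do not move keep their root and their value of $\ell$. If $A$ moves, apply Lemma~\ref{lemma:roots} to the $w(A)$ edges from $A$ to $A^*$, and let $k<2t$ be the number it provides. Since $A$ is heavy, every $v\in A$ satisfies
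\[
    P^{\ell(v)+k}(v,r_{A^*})
    \ \ge\ P^{\ell(v)}(v,r_A)\,P^k(r_A,r_{A^*})
    \ \ge\ \frac{p^3}{t^2}\cdot\frac{w(A)}{d(r_A)}
    \ \ge\ \frac{\delta p^3}{72t^2}.
\]
Replacing $\ell(v)$ by $\ell(v)+k<3t$ for these vertices gives the required partition.\qed


\section{Extending the proof to minor-free graphs}

Planarity was used only through Fact~\ref{fact:sparse}. Mader \cite{Mader67} proved that for every graph $H$ there is an integer $a\ge1$ such that every $H$-minor-free graph with $m$ vertices has at most $am$ edges. Minors of $H$-minor-free graphs are $H$-minor-free, so Fact~\ref{fact:sparse} holds for them with $a$ and $2a$ in place of $3$ and $6$. This recovers the extension given in \cite{CMOS19}.

\begin{theorem}
For every fixed graph $H$, Theorem~\ref{thm:main} holds for $H$-minor-free graphs in place of planar graphs, with polynomials that depend on $H$.
\end{theorem}

\begin{proof}
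Lemma~\ref{lemma:roots} holds in every graph, and the bound in \eqref{eq:rootdegrees} becomes $2an$. In Section~\ref{sec:merge}, replace $6$, $12$, $48$, and $72$ by $2a$, $4a$, $16a$, and $8a^2$. One round then gives a $\bigl(3t,\frac{\delta p^3}{8a^2t^2}\bigr)$-partition with cut at most $\max\{\delta n,(1-\frac1{16a})c\}$. The initial cut is at most $an$. After $s=\lceil16a\ln(2a/\eps)\rceil$ rounds with $\delta=\eps/2$ it is at most $\eps n/2$, and we have $t=3^s$ and $p=t\,\bigl(\eps/(48a^2)\bigr)^{(t-1)/2}$. Finally $|A|\ge|F_A|/a$, so the computation at the end of Section~\ref{sec:analysis} holds with $q=\eps^2p^3/(8a^2t^2)$.
\end{proof}


\section{Conclusions}

Sparsity of minors and reversibility of the walk suffice to show that bipartiteness is testable with constantly many queries in planar and minor-free graphs. In our analysis the walks have length polynomial in $1/\eps$. Their number is exponential, because the probability of reaching a root is cubed in every round. The argument therefore does not answer the question of \cite{CMOS19} whether $\poly(1/\eps)$ queries are enough.


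\end{document}
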